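\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\cstar}{$\mathrm C^*$}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Name}{Name}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Rep}{Rep}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
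\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Countable homogeneity in corona algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the existence of a separable, simple, nonunital \cstar-algebra with a countably homogeneous corona is independent from $\ZFC$, and even from $\ZFC+\CH$. In the constructible universe, any two countable tuples with the same first-order type in the corona of $\cO_2\otimes\cK$ are unitarily equivalent.
\end{abstract}
\maketitle

\section{Introduction}

A metric structure is \emph{countably homogeneous} if, whenever countable tuples $a$ and $b$ have the same type, for every $c$ there is $c'$ such that $(a,c)$ and $(b,c')$ have the same type. This is the consequence of countable saturation that a back-and-forth construction of automorphisms requires. Under the Continuum Hypothesis ($\CH$), a structure of density character $2^{\aleph_0}$ is countably homogeneous exactly when first-order logic classifies its countable tuples up to automorphism. A countable tuple in a corona $\cQ(A)=\cM(A)/A$ describes an extension of a separable \cstar-algebra by $A$. For coronas, then, the issue is whether first-order logic classifies extensions.

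Farah and Hart asked whether coronas of $\sigma$-unital \cstar-algebras are countably homogeneous (\cite[Question~5.7]{FaHa}). The corona of a direct sum of a sequence of unital algebras is, because it is countably saturated (\cite{FaSh}). The Calkin algebra is not, as Farah and Hirshberg proved using the extensions of the CAR algebra (\cite{FaHi}). Farah and Vignati found topological obstructions to saturation in abelian coronas, and asked whether some separable, simple, nonunital \cstar-algebra has a corona that is countably saturated, or at least countably homogeneous (\cite[Question~6.2]{FaVi}). They singled out $\cO_2\otimes\cK$, where no $K$-theoretic obstruction is available, and they suspected that the answer is negative. We show that for homogeneity the answer depends on the axioms of set theory.

\begin{thm}\label{T.main}
\begin{enumerate}
\item\label{T.main.1} Suppose that $\cP(\bbN)$ has a well-ordering definable without parameters in second-order arithmetic; for example, suppose $V=L$. Then two countable tuples in $\cQ(\cO_2\otimes\cK)$ have the same type if and only if they are unitarily equivalent. In particular, this corona is countably homogeneous.
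\item\label{T.main.2} Suppose that all projective sets have the Baire property, or that the universe is obtained by adding uncountably many Cohen reals. Then no separable, prime, nonunital \cstar-algebra has a countably homogeneous corona.
\end{enumerate}
\end{thm}

Since $\CH$ holds both in $L$ and in its extension by $\aleph_1$ Cohen reals, we obtain the following.

\begin{coro}
Each of the following statements is independent from $\ZFC+\CH$.
\begin{enumerate}
\item The corona of $\cO_2\otimes\cK$ is countably homogeneous.
\item Some separable, simple, nonunital \cstar-algebra has a countably homogeneous corona.
\end{enumerate}
\end{coro}

The homogeneity in Theorem~\ref{T.main}\eqref{T.main.1} does not come from saturation: the type used for part~\eqref{T.main.2} shows that saturation fails in $\ZFC$ (Proposition~\ref{P.rays}). No nuclearity, exactness or lifting property is assumed of the algebras that the tuples generate. The proof rests on the next theorem, which needs no additional axioms. In its statement, $\varrho$ is a pseudometric on finite tuples, defined in \S\ref{S.domination}, that detects unitary equivalence.

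\begin{thm}\label{T.ZFC}
The corona $\cQ(\cO_2\otimes\cK)$ interprets the standard model of second-order arithmetic, uniformly in all parameters that satisfy a certain first-order condition. For every $k$ there is a predicate $\Psi$, definable in this interpretation, such that for every $k$-tuple of contractions $b$ some $r\subseteq\bbN$ satisfies $\Psi(\,\cdot\,,r)=\varrho(\,\cdot\,,b)$.

Consequently, two countable tuples are unitarily equivalent if and only if the same types are realized over them.
\end{thm}

The set-theoretic pattern of Theorem~\ref{T.main} is that of Ajtai's theorem, according to which second-order equivalent countable structures are isomorphic in $L$ but need not be in a Cohen extension (\cite{Aj}). Our main task is to give the \emph{first-order} logic of a corona comparable strength. One ingredient is the spectral gap of Wassermann's representation of a property~(T) group (\cite{Wa}), together with the associated partial traces. These were used to study coronas by Farah (\cite{Fa23}) and by Farah and Szab\'o (\cite{FaSz}), and recently by Farah to prove that automorphisms of the Calkin algebra preserve the Fredholm index (\cite{Fa26}). Those arguments work with an exact copy of the representation. A formula sees only finitely many elements, with finite accuracy. We therefore need tests that work with a fixed accuracy in all matrix sizes, and whose conclusions hold for \emph{all} parameters that pass them.

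In \S\ref{S.domination} we describe unitary equivalence in terms of matrix ranges. In \S\ref{S.countable} we show that formulas can quantify over countable sets, and we interpret arithmetic. In \S\ref{S.matrices} we connect matrices coded in arithmetic with elements of the corona. Theorem~\ref{T.ZFC} and Theorem~\ref{T.main}\eqref{T.main.1} are proved in \S\ref{S.homogeneous}. Theorem~\ref{T.main}\eqref{T.main.2} is proved in \S\ref{S.obstruction}, which is independent of \S\S\ref{S.domination}--\ref{S.homogeneous}. For background see \cite{BYBHU} and \cite{FaBook} on logic and coronas, and \cite{BO} and \cite{Pa} on completely bounded maps.

\subsection{Notation and expanders}
We write $I=\cO_2\otimes\cK$, $\cM=\cM(I)$ and $\cQ=\cQ(I)$, and $\pi$ is the quotient map. The set of $k$-tuples of contractions in $C$ is $C_1^k$. Tuples carry the max norm, and operations on them are performed entrywise. Quantifiers range over unit balls, and a \emph{definable predicate} is a uniform limit of formulas. On $M_d$, $\|\cdot\|_2$ is the normalized Hilbert--Schmidt norm.

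Let $\Pi_d\in M_d\otimes M_d$ be the projection onto the span of $\sum_i\delta_i\otimes\delta_i$. Let $\sigma_n$, for $n\ge1$, be the representation of $\SL_3(\bbZ)$ on the functions with sum zero on the projective plane over $\mathbb F_p$, where $p$ is the $n$-th prime. It is irreducible by double transitivity, and has dimension $d_n=p^2+p$. By property~(T) (\cite{BHV}), for every $\gamma>0$ there are $g_1,\dots,g_K\in\SL_3(\bbZ)$ such that for all $n$ and all $m\ne n$
\begin{equation}\label{Eq.T}
\Bigl\|\frac1K\sum_i\overline{\sigma_n(g_i)}\otimes\sigma_n(g_i)-\Pi_{d_n}\Bigr\|\le\gamma,\qquad
\Bigl\|\frac1K\sum_i\overline{\sigma_n(g_i)}\otimes\sigma_m(g_i)\Bigr\|\le\gamma.
\end{equation}
We also use quantum expanders: for every $\gamma>0$ there is $K$ such that every $M_d$ contains unitaries $\ell_1,\dots,\ell_K$ with
\begin{equation}\label{Eq.H}
\Bigl\|\frac1K\sum_i\overline{\ell_i}\otimes\ell_i-\Pi_d\Bigr\|\le\gamma .
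\end{equation}
For large $d$ this is Hastings's theorem (\cite{Ha}). For the remaining $d$, average over a finite irreducible group and repeat the lists to obtain a common~$K$.

\section{Domination and unitary equivalence}\label{S.domination}

This section adapts standard arguments from the classification of purely infinite algebras (cf.\ \cite{KP}, \cite{Ga}).

For a $k$-tuple $y$ in a \cstar-algebra $C$, let $W(y)$ be the set of all $\Phi(y)$, where $\Phi$ is a complete contraction from $C$ into some $M_d$. For a $k$-tuple $x$ in $B(H)$ let
\[
\Delta(x,y)=\inf\{\|x-\Phi(y)\|\mid \Phi\colon C\to B(H)\text{ is a complete contraction}\}.
\]
By Wittstock's extension theorem and weak$^*$-compactness, $\Delta$ satisfies the triangle inequality and
\[
\Delta(x,y)=\sup_{w\in W(x)}\Delta(w,y),\qquad \Delta\Bigl(\bigoplus_jx_j,y\Bigr)=\sup_j\Delta(x_j,y).
\]
In particular $\Delta$ does not depend on the ambient algebras. For $k$-tuples in $\cQ$ consider the formulas
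\[
D(x,y)=\inf_{u,v}\|x-u^*yv\|,\qquad \varrho(x,y)=\max(D(x,y),D(y,x)).
\]
Then $D$ satisfies the triangle inequality, and $\Delta\le D$.

By \cite[Theorem~1]{FaSz}, the relative commutant of every separable subalgebra of $\cQ$ contains a unital copy of $\cO_2$.

\begin{lemma}\label{L.convex}
Suppose that $a_j,b_j\in\cQ$, for $j\le n$, satisfy $\sum a_j^*a_j\le1$ and $\sum b_j^*b_j\le1$. Then $D(\sum a_j^*x_jb_j,y)\le\max_jD(x_j,y)$ for all tuples $x_j$ and $y$.
\end{lemma}

\begin{proof}
Take isometries $t_j$ with orthogonal ranges that commute with $\mathrm C^*(y)$. Given contractions $u_j,v_j$, the contractions $u=\sum t_ju_ja_j$ and $v=\sum t_jv_jb_j$ satisfy $u^*yv=\sum a_j^*(u_j^*yv_j)b_j$.
\end{proof}

Let $(e_m)$ be any increasing approximate unit of projections in $I$. For $x\in\cQ_1^k$ choose a lift $\tilde x\in\cM_1^k$ and write $x^{[m]}=(1-e_m)\tilde x(1-e_m)$.

\begin{lemma}\label{L.KP}
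Let $p=e_{m'}-e_m$ with $m<m'$, and let $w\in(pIp)^k$ and $y\in\cM^k$. If $\Delta(w,y)<c$, then $\|w-u^*yv\|<c$ for some contractions $u,v\in Ip$.
\end{lemma}

\begin{proof}
Represent $\cM$ faithfully on $H$ so that $e_N\to1$ strongly. Since $pIp$ is nuclear, there are a complete contraction $\alpha\colon B(H)\to M_d$ and a completely positive contraction $\beta\colon M_d\to pIp$ with $\|w-\beta\alpha(y)\|<c$. We may take $\alpha$ normal, as the normal complete contractions into $M_d$ are pointwise dense. Then $\|w-\beta\alpha(e_Nye_N)\|<c$ for some $N\ge m'$.

Let $B=e_NIe_N$. By Paulsen's off-diagonal trick, the restriction of $\beta\alpha$ to $B$ is the upper right corner of a unital completely positive map $M_2(B)\to M_2(B)$. A nuclear unital completely positive self-map of a unital purely infinite simple algebra is a pointwise limit of maps $z\mapsto s^*zs$ with $s$ an isometry (\cite[Proposition~1.7]{KP}). For a suitable such $s\in M_2(B)$, put $u=s_{11}p$ and $v=s_{22}p$.
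\end{proof}

We will use the following observation twice. Suppose that $f_t$, for $t\in\bbZ$, are orthogonal projections with sum $1$, and that $f_tzf_{t'}=0$ whenever $|t-t'|>1$. Then the projections $p_j=f_{j+1}+\dots+f_{j+L}$ satisfy
\begin{equation}\label{Eq.window}
\frac1L\sum_jp_j=1,\qquad \Bigl\|z-\frac1L\sum_jp_jzp_j\Bigr\|\le\frac{2\|z\|}L.
\end{equation}

\begin{proposition}\label{P.D}
For $x,y\in\cQ_1^k$ we have $D(x,y)=\sup_n\inf_m\Delta(x^{[m]},y^{[n]})$.
\end{proposition}

\begin{proof}
Suppose $\|x-u^*yv\|<c$. For each $n$, the compression of $\tilde x-\tilde u^*y^{[n]}\tilde v$ by $1-e_m$ has norm $<c$ for large $m$. This proves $\ge$.

Suppose that the right-hand side is $<c$, and fix $L$. Choose increasing sequences $n_j,m_j,N_j$ and contractions $u_j,v_j$ such that, with $p_j=e_{m_{j+L}}-e_{m_j}$, the following hold.
\begin{enumerate}
\item $\Delta(x^{[m_j]},y^{[n_j]})<c$.
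\item\label{D.2} $\|e_{m_j}\tilde x(1-e_{m_{j+1}})\|<2^{-j}$, and likewise for $\tilde x^*$.
\item\label{D.3} $u_j,v_j\in(e_{N_j}-e_{n_j})Ip_j$ and $\|p_j\tilde xp_j-u_j^*\tilde yv_j\|<c$.
\item\label{D.4} $n_{j+L+1}>N_j$ and $\|e_{N_j}\tilde y(1-e_{n_{j+L+1}})\|<2^{-j}$, and likewise for $\tilde y^*$.
\end{enumerate}
At stage $j$ one chooses $n_j$, then $m_j$, and then $u_{j-L}$, $v_{j-L}$ and $N_{j-L}$ by Lemma~\ref{L.KP}.

For $r\le L$, let $P_r$, $U_r$ and $V_r$ be the images in $\cQ$ of the strict sums of $p_j$, $u_j$ and $v_j$ over $j\equiv r\pmod{L+1}$. These are contractions. By \eqref{D.2} and \eqref{D.4}, the cross terms in $P_rxP_r$ and in $U_r^*yV_r$ add up to elements of $I$. Hence $\|P_rxP_r-U_r^*yV_r\|\le c$ by \eqref{D.3}. By \eqref{D.2}, $\tilde x$ is tridiagonal modulo $I$. Therefore \eqref{Eq.window} and Lemma~\ref{L.convex}, with $a_r=b_r=L^{-1/2}P_r$, give $D(x,y)\le c+2/L$.
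\end{proof}

For a tuple $w$ of operators on a separable Hilbert space, let $\iota w\in\cQ^k$ be the image of its infinite repeat under $1\otimes B(\ell_2)\subseteq\cM\to\cQ$. Proposition~\ref{P.D} gives
\begin{equation}\label{Eq.iota}
D(\iota w,y)=\Delta(w,y),\qquad D(x,\iota w)=\inf_m\Delta(x^{[m]},w).
\end{equation}

\begin{proposition}\label{P.unique}
Let $a$ and $b$ be countable tuples of contractions in $\cQ$. Suppose that $\varrho(\mathsf m(a),\mathsf m(b))=0$ for every finite tuple $\mathsf m$ of $^*$-monomials, with the monomial $1$ allowed. Then $a$ and $b$ are unitarily equivalent.
\end{proposition}

\begin{proof}
Contractions satisfy $\|u-v\|^2\le2\|1-u^*v\|$. Hence there are contractions $v_n$ with $v_n^*\mathsf m(b)v_n\to\mathsf m(a)$ for every monomial $\mathsf m$, and we may assume that the errors are summable. We glue the $v_n$ in the usual way (cf.\ \cite{MT}).

Choose an approximate unit $g_n$ of $I$ with $g_0=0$ and $g_{n+1}g_n=g_n$, and let $f_n=(g_n-g_{n-1})^{1/4}$. By quasicentrality we can arrange that, for each $\mathsf m$, the norms of
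\[
[f_n,\tilde v_n],\quad [f_n,\mathsf m(\tilde b)],\quad f_n(\tilde v_n^*\mathsf m(\tilde b)\tilde v_n-\mathsf m(\tilde a))
\]
are summable. For $r=0,1$ let $w_r=\pi(\sum_{n\equiv r\,(2)}f_n\tilde v_nf_n)$. Then
\[
w_r^*\mathsf m(b)w_r=\pi\Bigl(\sum_{n\equiv r\,(2)}f_n^4\Bigr)\mathsf m(a).
\]
Take Cuntz isometries $t_0,t_1$ commuting with $\mathrm C^*(b)$ and let $v=t_0w_0+t_1w_1$. Then $v^*\mathsf m(b)v=\mathsf m(a)$ for all $\mathsf m$, so $v$ is an isometry and $\mathsf m(b)v=v\mathsf m(a)$. By symmetry there is also an intertwining isometry in the other direction.

Thus, in the relative commutant of $\mathrm C^*(a\oplus b)$ in $M_2(\cQ)$, the projections $1\oplus0$ and $0\oplus1$ are full. Each is the unit of a copy of $\cO_2$, so each is properly infinite with $K_0$-class zero. Such projections are Murray--von Neumann equivalent (\cite[Theorem~1.4]{Cu}), and the equivalence is the required unitary.
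\end{proof}

\section{Quantifying over countable sets}\label{S.countable}

Given a family $\mathcal L$ of $K$-tuples of unitary matrices, define for $K$-tuples $x$ in any \cstar-algebra
\[
\kappa(x)=\sup_{\ell\in\mathcal L}\Bigl\|\frac1K\sum_i\overline{\ell_i}\otimes x_i\Bigr\|.
\]
Clearly $\kappa(x)\le\kappa(y)+\Delta(x,y)$. For $x\in\cQ_1^K$ let $\kappa_\infty(x)=\lim_m\kappa(x^{[m]})$.

\begin{lemma}\label{L.gauge}
For every $r>0$ there is $h_r\in\cQ_1^K$ such that, for all $x\in\cQ_1^K$, we have $D(x,h_r)\ge\kappa_\infty(x)-r$, and $D(x,h_r)=0$ if $\kappa_\infty(x)<r$. In particular $\kappa_\infty$ is a definable predicate over countably many parameters.
\end{lemma}

\begin{proof}
Let $w$ be the direct sum of a countable dense set of the tuples of contractive matrices on which $\kappa\le r$. Put $h_r=\iota w$ and apply \eqref{Eq.iota}. The minimum of $r+D(x,h_r)$ over a fine finite grid approximates $\kappa_\infty(x)$ uniformly.
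\end{proof}

Equip $Z=\cQ_1^{k_1}\times\dots\times\cQ_1^{k_m}$ with the maximum of the pseudometrics $\varrho$.

\begin{proposition}\label{P.coding}
For every such $Z$ and every $\e>0$ there is a nonnegative formula $\Sigma(\bar x,s)$, $1$-Lipschitz in $\bar x\in Z$ for every finite tuple $s$ of the appropriate length, with the following property. For every countable $X\subseteq Z$ there is $s$ such that
\[
|\Sigma(\bar x,s)-\min(1,\dist(\bar x,X))|\le\e\qquad\text{for all }\bar x\in Z.
\]
\end{proposition}

\begin{proof}
In this proof `definable' means definable over a fixed countable set of parameters, which will not depend on $X$.

Fix isometries $t_{n,j}\in\cM$, for $n\ge1$ and $j\le d_n$, whose range projections add up strictly to $1$. For a bounded sequence $(z_n)$ in $\cM$, and for $z\in\cM$, let
\[
\langle z_n\rangle=\sum_{n,j}t_{n,j}z_nt_{n,j}^*,\qquad E_n(z)=\frac1{d_n}\sum_jt_{n,j}^*zt_{n,j},\qquad E(z)=\langle E_n(z)\rangle .
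\]
The maps $E_n$ and $E$ preserve $I$. On $\cQ$, $E$ induces a conditional expectation onto a subalgebra $\cR\cong\prod_n\cM/\bigoplus_nI$. Let $|z|=\|E(z^*z)\|^{1/2}$. For $y,z\in\cQ$ and $b\in\cR$ we have
\begin{equation}\label{Eq.module}
|yzb|\le\|y\|\,|z|\,\|b\|,\qquad |b|=\|b\|.
\end{equation}

\emph{Step 1: The seminorm $|\cdot|$ is definable.} Fix $\gamma$ and $g_i$ as in \eqref{Eq.T}, and let $\kappa$ be associated with the tuples $(\sigma_n(g_i))_i$, for $n\ge1$. Define unitaries $\ell_i$ and column isometries $\Omega_n$ by
\[
\ell_i=\sum_{n,j,j'}\sigma_n(g_i)_{jj'}t_{n,j}t_{n,j'}^*,\qquad \Omega_n=d_n^{-1/2}\sum_j\delta_j\otimes t_{n,j}.
\]
Elements of $\cM$ act on columns entrywise, so that $E_n(z)=\Omega_n^*z\Omega_n$. By \eqref{Eq.T}, $T_n=\frac1K\sum_i\overline{\sigma_n(g_i)}\otimes\ell_i$ is within $\gamma$ of $\Omega_n\Omega_n^*$. So for a contraction $z\in\cM$, the number $\kappa(z\ell)=\sup_n\|zT_n\|$ is within $\gamma$ of $\|E(z^*z)\|^{1/2}$.

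Choose the approximate unit $(e_m)$ in the range of $E$, so that it commutes with $\ell$. For $z\in\cQ_1$ we have $\|E(z^{[m]*}z^{[m]})\|\to|z|^2$. Hence $\kappa_\infty(z\,\pi(\ell))$ is within $\gamma$ of $|z|$. Now apply Lemma~\ref{L.gauge} and let $\gamma\to0$.

\emph{Step 2: The structure of $\cR$ is definable.} Let $\Theta(z)=\frac1K\sum_i\ell_iz\ell_i^*$. Since $\overline{\sigma_n(g_i)}\otimes\ell_i$ fixes $\Omega_n$, we have $\Theta(z)\Omega_n=T_nz\Omega_n$. For a contraction $z$ this is within $\gamma$ of $\Omega_nE_n(z)=E(z)\Omega_n$. Hence $|\Theta(z)-E(z)|\le\gamma$, and \eqref{Eq.module} gives
\[
|z\Theta(z_1)\cdots\Theta(z_q)-zE(z_1)\cdots E(z_q)|\le q\gamma
\]
for contractions in $\cQ$. Therefore $|zE(z_1)|$ is definable, and so is the norm of every $^*$-polynomial in $E(z_1),\dots,E(z_q)$. We can thus quantify over the unit ball of $\cR$.

\emph{Step 3: We can quantify over the projections $P_n=\pi(\sum_jt_{n,j}t_{n,j}^*)$.} Let $b=\pi\langle b_n\rangle$ and $\eta=\sup_{u\in\cR_1}\|[b,u]\|$. The inner derivation of $\cQ$ given by $\pi(b_n)$ has norm $\le\eta$ for each $n$. The norms of the inner derivations of $\cM$ given by $b_n$ have $\limsup\le\eta$. In a primitive unital algebra the norm of an inner derivation is twice the distance of its generator from the scalars (\cite{St}). Since $\cM$ is primitive and $\cQ$ is simple (\cite{Ro}), we get $\dist(b,\ell_\infty)\le\eta$, where $\ell_\infty$ consists of the scalar sequences.

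Consequently the predicate
\[
\sup_{u\in\cR_1}\|[b,u]\|+\|b-b^*b\|+(1-\|b\|)
\]
on $\cR_1$ vanishes on the nonzero projections of $\ell_\infty$, and is small only near them. So we can quantify over these projections (\cite[\S 9]{BYBHU}). Among them, $\sup_q\min(\|qp\|,\|p-qp\|)$ is $0$ when $p$ is one of the $P_n$ and is $1$ otherwise.

\emph{Step 4: Storing a sequence.} Given $x_n\in\cQ_1^k$, let $x=\pi\langle\tilde x_n\rangle$. We claim that
\begin{equation}\label{Eq.read}
D(x_n,y)=\inf_{u,v}|(x-u^*yv)P_n|,
\end{equation}
where on tuples $|\cdot|$ is the maximum over the entries. By the Schwarz inequality, $|(x-u^*yv)P_n|\ge\|x_n-E_n(u^*yv)\|$, and $D(E_n(u^*yv),y)=0$ by Lemma~\ref{L.convex}. This proves $\le$. Conversely, the right-hand side is at most $D(xP_n,y)$, and this is at most $D(x_n,y)$ by Lemma~\ref{L.convex}.

Finally, $\varrho(z,x_n)=\sup_y|D(z,y)-D(x_n,y)|$. Enumerate a nonempty $X$ and store each of its $m$ coordinate sequences. By \eqref{Eq.read} and Step~3, $\min(1,\dist(\bar x,X))$ is given by one definable predicate of $\bar x$ and the stored tuples. Approximate it by a formula $\Sigma_0$, and let $s$ list all its parameters. Taking the maximum with the norm of one more parameter covers $X=\emptyset$. Then $\Sigma(\bar x,s)=\inf_{\bar y}(\Sigma_0(\bar y,s)+\dist(\bar x,\bar y))$ is as required.
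\end{proof}

Proposition~\ref{P.coding} makes no claim about the sets defined by other values of $s$, and we will need none.

To pass from inequalities to formulas we use the following device. Consider a property built from inequalities between formulas and constants by means of $\forall,\exists,\wedge,\vee$. (Implications are rewritten in this form.) A tuple has the property \emph{with margin} $\beta>0$ if it still has it when every inequality is strengthened by $\beta$. Replace each inequality by a $[0,1]$-valued formula that is $0$ where the strengthened inequality holds and $1$ where the original one fails, and replace $\forall,\exists,\wedge,\vee$ by $\sup,\inf,\max,\min$. We call the result a \emph{test}. It vanishes at the tuples that have the property with margin $\beta$, and it is $<1$ only at tuples that have the property.

\begin{proposition}\label{P.frames}
There is a $[0,1]$-valued formula $\Fr(c)$ that vanishes at some $c$, and such that all $c$ with $\Fr(c)<1$ interpret $(\bbN,\cP(\bbN),+,\times,\in)$ in $\cQ$ by the same formulas.
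\end{proposition}

\begin{proof}
Let $\theta=1/100$. Take $g_1,\dots,g_{K_0}$ as in \eqref{Eq.T} for $\gamma=\theta$. The tuples $\iota(\sigma_n(g_i))_i$, for $n\ge1$, are at mutual $\varrho$-distance at least $99\theta$. Let $\Sigma_m$ be given by Proposition~\ref{P.coding} for $(\cQ_1^{K_0})^m$ and $\e=\theta/2$.

Given $s_0$, call $x$ a \emph{numeral} if $\Sigma_1(x,s_0)<3\theta$, and consider these conditions.
\begin{enumerate}[label=(\alph*)]
\item\label{F.a} Any two numerals are at distance $<10\theta$ or $>80\theta$.
\item\label{F.b} Every numeral is at distance $<10\theta$ from some $x'$ with $\Sigma_1(x',s_0)<2\theta$.
\end{enumerate}
They hold with margin $\theta/2$ if $s_0$ codes the separated sequence above. For any $s_0$ that satisfies them, `distance $<10\theta$' is an equivalence relation on numerals. Let $\mathcal N$ be the set of classes. Let $\Num(x)$ be the piecewise linear function of $\Sigma_1(x,s_0)$ that is $0$ up to $2\theta$ and $1$ from $3\theta$ on. If a $[0,1]$-valued $\varphi$ is constant on classes, then \ref{F.b} shows that $\inf_x\max(\Num(x),\varphi(x))$ is its infimum over $\mathcal N$.

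Let $\chi$ be a continuous $[0,1]$-valued function that is $1$ on $[20\theta,70\theta]$ and $0$ outside $(15\theta,75\theta)$, and put
\[
\Name_m(s)=\sup_{\bar x}\min\bigl(1-\max_j\Num(x_j),\ \chi(\Sigma_m(\bar x,s))\bigr).
\]
Suppose $\Name_m(s)<1$. By \ref{F.b} and the Lipschitz condition, on each product of $m$ classes $\Sigma_m(\cdot,s)$ is either everywhere $<30\theta$ or everywhere $>60\theta$. We say that $s$ \emph{names} the set of points of $\mathcal N^m$ where the first alternative holds. Membership in this set is expressed by a formula that is $\{0,1\}$-valued on numerals. Every \emph{countable} subset of $\mathcal N^m$ has a name $s$ with $\Name_m(s)=0$, obtained by applying Proposition~\ref{P.coding} to a set of representatives.

Let $c=(s_0,s_+,s_\times)$. Let $\Fr(c)$ be the maximum of a test for \ref{F.a} and \ref{F.b}, of $\Name_3(s_+)$ and $\Name_3(s_\times)$, and of the translation of the Dedekind--Peano axioms for the relations named by $s_+$ and $s_\times$. Here the induction axiom becomes $\sup_s\min(1-\Name_1(s),\mathrm{Ind}(s))$, where $\mathrm{Ind}(s)$ is $0$ if induction holds for the set named by $s$ and $1$ if it fails.

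Clearly $\Fr(c)=0$ for some $c$. Suppose $\Fr(c)<1$. Then induction holds for every countable subset of $\mathcal N$, and in particular for its standard part. So $\mathcal N\cong\bbN$, and all of its subsets have names on which $\Name_1$ vanishes.
\end{proof}

\begin{definition}
A \emph{frame} is a tuple $c$ with $\Fr(c)<1$. A bounded real function $F(y,\bar n,\bar S)$ of a tuple in $\cQ_1$, natural numbers and subsets of $\bbN$ is \emph{definable in the interpretation} if for every $\e>0$ there is a formula that is within $\e$ of $F(y,\bar n,\bar S)$ whenever it is evaluated at $y$, any frame, any numerals for $\bar n$ and any names for $\bar S$.
\end{definition}

By the above proof, this class is closed under continuous connectives, uniform limits, and suprema and infima in all three kinds of variables. It contains every bounded real function definable without parameters in second-order arithmetic. If $F$ has no arithmetic variables, then \emph{$F(y)$ depends only on the type of $y$}. Indeed, after rescaling $F$ and an approximating formula $\varphi$ to $[0,1]$, the frame is eliminated by passing to $\inf_c\max(\Fr(c),\varphi(y,c))$.

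\section{Recognizing matrices}\label{S.matrices}

Matrices of all sizes can now be discussed in arithmetic. We need to certify that elements of $\cQ$ behave like given matrices, with an error independent of the size. The next lemma provides this. It is a relative of the Gowers--Hatami theorem (\cite{GH}), and its proof starts with a Gaussian form of the linearity test of \cite{BLR}. For a state $\omega$ write $\|z\|_\omega=\omega(z^*z)^{1/2}$.

\begin{lemma}\label{L.Ulam}
For every $\e>0$ there is $\eta>0$ such that the following holds for all $d$. Let $\omega$ be a state on a unital \cstar-algebra $C$. Let $\xi\mapsto z_\xi$ be a Borel map with countable range from $(M_d)_1$ to $C_1$ such that
\[
\|z_1-1\|_\omega\le\eta,\qquad \|z_\xi z_\zeta-z_{\xi\zeta}\|_\omega\le\eta,\qquad \|\lambda z_\xi+\mu z_\zeta-z_{\lambda\xi+\mu\zeta}\|_\omega\le\eta
\]
for all $\xi,\zeta$ and all scalars with $|\lambda|+|\mu|\le1$. Then there is a unital completely positive $\Phi\colon C\to M_d$ such that $\|\Phi(z)-\xi\|_2\le\e$ for all contractions $z\in C$ and $\xi\in M_d$ that satisfy
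\begin{equation}\label{Eq.acts}
\sup_\zeta\|zz_\zeta-z_{\xi\zeta}\|_\omega\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
All implied constants are absolute. Represent $C$ on an infinite-dimensional space $H$ so that $\omega$ is given by a unit vector $v$. For $\xi\in M_d$ let $f(\xi)=Rz_{\xi/R}v$, where $R=\max(1,\|\xi\|)$. Using any $R'\ge R$ instead changes this by at most $R'\eta$. Hence, for $|\lambda|,|\mu|\le1$,
\[
f(\lambda\xi+\mu\zeta)=\lambda f(\xi)+\mu f(\zeta)+O(\eta)(1+\|\xi\|+\|\zeta\|).
\]
Likewise \eqref{Eq.acts} implies $zf(\zeta)=f(\xi\zeta)+O(\eta)(1+\|\zeta\|)$ for all $\zeta\in M_d$.

Let $G,G_1,G_2,\dots$ be independent $d\times d$ matrices with independent centred complex Gaussian entries of variance $1/d$. By the standard estimates on extreme singular values (see \cite[\S 4.6]{Ve}), $\mathbb E\|G\|^2=O(1)$, and for an absolute constant $N$ we have $1\le\sum_{j\le N}G_j^*G_j\le4N$ with probability at least $1/2$. On this event $1=\sum_j\xi_jG_j$ for some contractions $\xi_j$, so $v=\sum_jz_{\xi_j}f(G_j)+O(\eta)$. Thus for small $\eta$
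\begin{equation}\label{Eq.lower}
\mathbb E\|f(G)\|\ge1/(4N).
\end{equation}

Let $f=\sum_mf_m$ be the Hermite decomposition of $f$ in the $H$-valued $L^2$-space of $G$. Conditioning the approximate identity $f((G+G_1)/\sqrt2)\approx(f(G)+f(G_1))/\sqrt2$ on $G$ gives
\[
\Bigl\|\sum_m2^{-m/2}f_m-2^{-1/2}(f+f_0)\Bigr\|_{L^2}=O(\eta).
\]
For $m\ne1$ the coefficient of $f_m$ is bounded away from zero, so $\|f-f_1\|_{L^2}=O(\eta)$. The map $f_1$ is real-linear. Since $f(iG)\approx if(G)$, its complex-linear part $\Lambda$ also satisfies $\|f-\Lambda\|_{L^2}=O(\eta)$.

Suppose that $z$ and $\xi$ satisfy \eqref{Eq.acts}, and write $\xi=(g+g')/2$ with $g,g'$ unitary. Both $gG$ and $g'G$ have the law of $G$. Therefore, up to $O(\eta)$ in $L^2$,
\[
z\Lambda(G)\approx zf(G)\approx f(\xi G)\approx\tfrac12(f(gG)+f(g'G))\approx\Lambda(\xi G).
\]
On linear maps the $L^2$-norm is a multiple of the Hilbert--Schmidt norm. Identify $M_d$ with $\bbC^d\otimes\bbC^d$ and rescale $\Lambda$ so that $\|\Lambda\|_{\rm HS}=1$. By \eqref{Eq.lower},
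\begin{equation}\label{Eq.intertwine}
\|z\Lambda-\Lambda(\xi\otimes1)\|_{\rm HS}=O(\eta).
\end{equation}

For a unitary $g$, it follows that the operators
\[
\begin{pmatrix}z_g\Lambda\\(1-z_g^*z_g)^{1/2}\Lambda\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\Lambda(g\otimes1)\\0\end{pmatrix}
\]
are $O(\sqrt\eta)$-close in this norm. Their absolute values are $|\Lambda|$ and $(g\otimes1)^*|\Lambda|(g\otimes1)$. The absolute value is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm (\cite{AY}). Averaging over $g$, we find a positive $b\in M_d$ with $\||\Lambda|-1\otimes b\|_{\rm HS}=O(\sqrt\eta)$.

Write $\Lambda=V|\Lambda|$ with $V$ an isometry. Then \eqref{Eq.intertwine} gives
\[
\|(V^*zV-\xi\otimes1)(1\otimes b)\|_{\rm HS}=O(\sqrt\eta).
\]
Let $\beta=\Tr(b^2\,\cdot)/\Tr(b^2)$ and $\Phi(z)=(\id\otimes\beta)(V^*zV)$. By the Schwarz inequality, $\|\Phi(z)-\xi\|_2=O(\sqrt\eta)$.
\end{proof}

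The state will come from the following lemma, which holds for arbitrary parameters.

\begin{lemma}\label{L.state}
Let $\ell,h\in\cQ^K$, and let $t,\beta>0$ satisfy $D(t\ell,h)>\beta$. Then there is a state $\omega$ on $\cQ$ such that $D(z\ell,h)\le\beta$ implies $\|z\|_\omega\le t$.
\end{lemma}

\begin{proof}
Otherwise, compactness of the state space and the minimax theorem give a convex combination $p=\sum\lambda_jz_j^*z_j\ge t^2$ with $D(z_j\ell,h)\le\beta$ for all $j$. Let $a_j=t\lambda_j^{1/2}z_jp^{-1}$ and $b_j=\lambda_j^{1/2}$. Then $\sum a_j^*a_j=t^2p^{-1}\le1$ and $\sum a_j^*(z_j\ell)b_j=t\ell$. This contradicts Lemma~\ref{L.convex}.
\end{proof}

For $w\in M_d^k$ let $\Delta_2(w,y)$ be the infimum of $\max_i\|w_i-w_i'\|_2$ over $w'\in W(y)\cap M_d^k$. Fix recursive enumerations $(\xi_m)$ of all contractive square matrices over $\mathbb Q+i\mathbb Q$, and $(w_n)$ of all $k$-tuples of such matrices of a common size.

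\begin{proposition}\label{P.psi}
For all $k$ and $\e>0$ there is a formula $\psi$ whose value $\psi(n,y)$, at any frame, any numeral for $n$ and any $y\in\cQ_1^k$, satisfies
\[
\Delta_2(w_n,y)-\e\le\psi(n,y)\le\Delta(w_n,y).
\]
\end{proposition}

\begin{proof}
Let $\eta$ be given by Lemma~\ref{L.Ulam}. Let $r=100\sqrt\delta$, where $\delta>0$ is a rational so small that $4r+\delta<\min(\eta,1)$. Take $K$ as in \eqref{Eq.H} for $\gamma=\delta$. Take $\Sigma$ from Proposition~\ref{P.coding} for $\cQ_1^{K_0}\times\cQ_1^{K+1}$, with accuracy $\delta$. Given a frame and parameters $\ell\in\cQ_1^K$ and $s$, let
\[
\Rep(m,z)=\min\Bigl(1,\ \inf_x\max\bigl(\Num(x),\Sigma(x,(\ell,z),s)\bigr)\Bigr),
\]
where $x$ ranges over the numerals for $m$. This is expressed by a formula, because equality of numbers is, and because $\Num$ is $1$ off the numerals.

Let $\mathcal F$ be the finite set of the polynomials $X_1-1$, $X_1X_2-X_3$ and $\lambda X_1+\mu X_2-X_3$, where $(\lambda,\mu)$ ranges over a rational $\delta$-net of the unit ball of $\ell_1^2$. Suppose that $w_n=(\xi_{m_1},\dots,\xi_{m_k})$ has size $d$. Consider the following conditions on $\ell,h\in\cQ_1^K$, $s$ and $z\in\cQ_1^k$.
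\begin{enumerate}[label=(\roman*)]
\item\label{S.1} $D(2r\ell,h)>r/2$.
\item\label{S.2} $\Rep(m_i,z_i)<2\delta$ for $i\le k$, and for every $m$ with $\xi_m\in M_d$ there is $z'$ with $\Rep(m,z')<2\delta$.
\item\label{S.3} Whenever $\mathsf p\in\mathcal F$, the matrices $\xi_{q_1},\xi_{q_2},\xi_{q_3}\in M_d$ satisfy $\|\mathsf p(\xi_{q_1},\xi_{q_2},\xi_{q_3})\|<4\delta$, and $\Rep(q_j,z_j')<2\delta$ for $j\le3$, we have
\[
D(\tfrac12\mathsf p(z_1',z_2',z_3')\ell,h)<r/2.
\]
\end{enumerate}
The statements about matrices are arithmetical, so a single formula $\mathrm{Test}$ is a test for these conditions, with margin $\delta/2$, for all $n$. Let
\[
\psi(n,y)=\inf_{\ell,h,s,z}\bigl(\mathrm{Test}(n,\ell,h,s,z)+D(z,y)\bigr).
\]

\emph{The lower bound.} Since $\Delta_2(w_n,y)\le1$, we need only consider parameters that satisfy \ref{S.1}--\ref{S.3}. Let $\omega$ be given by \ref{S.1} and Lemma~\ref{L.state}. The conclusion of \ref{S.3} implies $\|\mathsf p(z')\|_\omega\le4r$. For each $m$ with $\xi_m\in M_d$ choose a witness to \ref{S.2}. For $\xi\in(M_d)_1$ let $z_\xi$ be the witness for the least such $m$ with $\|\xi-\xi_m\|<\delta$.

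By \ref{S.3}, this map satisfies the assumptions of Lemma~\ref{L.Ulam}, and each pair $z_i,\xi_{m_i}$ satisfies \eqref{Eq.acts}. Hence $\Delta_2(w_n,z)\le\e$, and so $\Delta_2(w_n,y)\le\e+D(z,y)$.

\emph{The upper bound.} Identify $M_d$ with $\iota(M_d)\subseteq\cQ$. Choose $\ell\in M_d^K$ as in \eqref{Eq.H}, and let $h=h_r$ be given by Lemma~\ref{L.gauge} for $\mathcal L=\{\ell\}$. For this family $\kappa_\infty=\kappa$ on $\cQ$. Choose numerals $x_m$ for $m$ with $\Num(x_m)=0$, and let $s$ code $\{(x_m,(\ell,\xi_m))\mid\xi_m\in M_d\}$. Let $z=w_n$. By \eqref{Eq.iota}, $D(z,y)=\Delta(w_n,y)$, so it suffices to check the conditions with margin $\delta/2$. Since $\kappa(\ell)=1$ we have $D(2r\ell,h)\ge r$, and clearly $\Rep(m,\xi_m)\le\delta$. This leaves \ref{S.3}.

Suppose $\Rep(m,z')<3\delta$, and write $\xi=\xi_m$. Distinct numbers have distant numerals, so $\varrho((\ell,z'),(\ell,\xi))<4\delta$. Take contractions $u,v$ such that $u^*(\ell,\xi)v$ is within $4\delta$ of $(\ell,z')$. We work in $M_d\otimes\cQ$, with $\Pi=\Pi_d$ and with $\cQ$ acting in the second factor. By \eqref{Eq.H} we have $\|u^*\Pi v-\Pi\|\le6\delta$, and hence $\|(1-\Pi)v\Pi\|\le\sqrt{12\delta}$. Since $\xi\Pi=(\xi^{\mathsf T}\otimes1)\Pi$,
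\[
z'\Pi\approx u^*\xi v\Pi\approx u^*\xi\Pi v\Pi=(\xi^{\mathsf T}\otimes1)u^*\Pi v\Pi\approx\xi\Pi .
\]
The total error is at most $\tau=14\sqrt\delta$.

The seminorm $x\mapsto\|x\Pi\|$ is not increased by left multiplication by contractions of $\cQ$, or by right multiplication by contractions of $M_d$. In the situation of \ref{S.3} we therefore get $\|\mathsf p(z')\Pi\|\le3\tau+4\delta$. Thus $\kappa(\frac12\mathsf p(z')\ell)\le3\tau+5\delta<r$, and $D(\frac12\mathsf p(z')\ell,h)=0$.
\end{proof}

It remains to pass from $\Delta_2$ to $\Delta$. This can be done once all matrix sizes are considered together.

\begin{lemma}\label{L.flat}
For all $k$ and $\e>0$ there is $C\ge1$ such that all $k$-tuples of contractions $x$ and $y$ satisfy
\[
\Delta(x,y)\le\e+C\sup_{w\in W(x)}\Delta_2(w,y).
\]
\end{lemma}

\begin{proof}
Fix an integer $L\ge2/\e$ and let $R=2k+2$. Let $\delta$ exceed the supremum, and fix $w\in W(x)\cap M_d^k$. The set $W(y)\cap M_d^k$ is convex. By the Hahn--Banach theorem it suffices, given $\lambda_1,\dots,\lambda_k\in M_d$ with $\sum_i\Tr|\lambda_i|\le1$, to find $w'$ in this set with $|\sum_i\Tr(\lambda_i(w_i-w_i'))|\le\e+C\delta$.

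Merge the singular values of all the $\lambda_i$ into one list $s_1\ge s_2\ge\cdots$, padded with zeros, and let $v_m$ be the corresponding right singular vectors. Let $F_j=0$ for $j<0$. For $j\ge0$, let $F_j$ be spanned by $F_{j-1}$, its images under all $w_i$ and $w_i^*$, and the $v_m$ with $m\le R^j$. Then $\dim F_j\le R^{j+1}$, the $F_j$ exhaust $\bbC^d$, and $w$ is tridiagonal with respect to this flag.

For $j\ge-L$ let $p_j$ be the projection onto $F_{j+L}\ominus F_j$. Since $p_jwp_j\in W(x)$, there is $w^j\in W(y)$ in $(p_jM_dp_j)^k$ with $\Tr|p_jw_ip_j-w_i^j|\le\delta R^{j+L+1}$ for all $i$. By \eqref{Eq.window}, $w'=\frac1L\sum_jw^j$ belongs to $W(y)$, and
\[
\Bigl|\sum_i\Tr(\lambda_i(w_i-w_i'))\Bigr|\le\frac2L+\delta R^{L+1}\sum_{i,j}R^j\|\lambda_ip_j\|.
\]
For $j\ge0$ we have $\|\lambda_ip_j\|\le s_{R^j}$, and $\sum_{j\ge0}R^js_{R^j}\le2\sum_ms_m\le2$. Also $\sum_{j<0}R^j\le1$. So $C=3kR^{L+1}$ works.
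\end{proof}

\section{A homogeneous corona}\label{S.homogeneous}

Fix $k$. For $S\subseteq\bbN$ let $x_S=\bigoplus_{n\in S}w_n$, with $x_\emptyset=0$. The functions $\Delta(w_n,x_S)$ and $\Delta(x_{S'},x_S)$ are definable without parameters in second-order arithmetic, since complete contractions between separable operator spaces are coded by reals. Identify $r\subseteq\bbN$ with a sequence of sets $r_m\subseteq\bbN$, and for $a\in\cQ_1^k$ let
\[
F(a,S)=D(a,\iota x_S),\qquad \Psi(a,r)=\sup_S\bigl|F(a,S)-\inf_m\Delta(x_{r_m},x_S)\bigr|.
\]

\begin{lemma}\label{L.F}
The functions $F$ and $\Psi$ are definable in the interpretation.
\end{lemma}

\begin{proof}
It suffices to treat $F$. Fix $\e>0$, take $C$ from Lemma~\ref{L.flat}, and take $\psi$ from Proposition~\ref{P.psi} with accuracy $\e/C$. In any frame, let
\[
G(S,y)=\sup_n\bigl(\psi(n,y)-\Delta(w_n,x_S)\bigr)_+ .
\]
The upper bound on $\psi$ gives $G(S,\iota x_S)=0$. Every $w\in W(x_S)$ is a limit of tuples $w_n$, so the lower bound gives $\Delta_2(w,y)\le G(S,y)+\e/C$. By \eqref{Eq.iota} and Lemma~\ref{L.flat},
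\[
D(\iota x_S,y)=\Delta(x_S,y)\le2\e+CG(S,y).
\]
Since $D(a,y)\le F(a,S)+D(\iota x_S,y)$, we conclude that
\[
F(a,S)\le\sup_y\bigl(D(a,y)-CG(S,y)\bigr)\le F(a,S)+2\e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.ZFC}]
The first assertion is Proposition~\ref{P.frames}. Given $b\in\cQ_1^k$, let $r_m=\{n\mid\Delta(w_n,b^{[m]})<2^{-m}\}$. Then
\[
\Delta(b^{[m]},x_{r_m})=0,\qquad \Delta(x_{r_m},b^{[m]})\le2^{-m}.
\]
By \eqref{Eq.iota}, $F(b,S)=\inf_m\Delta(x_{r_m},x_S)$ for all $S$. Also $F(b,r_n)=0$, while $F(a,r_n)\to D(a,b)$ by Proposition~\ref{P.D}. Symmetry and the triangle inequality now give
\begin{equation}\label{Eq.rho}
\varrho(a,b)=\sup_S|F(a,S)-F(b,S)|.
\end{equation}
Thus $\Psi(a,r)=\varrho(a,b)$ for all $a$.

Suppose that the same types are realized over two countable tuples; we may assume that they consist of contractions. Let $a$ and $b$ be the values of one finite tuple of monomials at them. Take $r$ as above, a frame $c$, and a name $s$ for $r$. There are $c',s'$ such that $(a,c',s')$ and $(b,c,s)$ have the same type. Then $c'$ is a frame. Moreover $s'$ names $r$, because for each $n$ a formula says whether $n$ belongs to the named set. Hence $\varrho(a,b)=\Psi(a,r)=\Psi(b,r)=0$, and Proposition~\ref{P.unique} applies. The converse is clear.
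\end{proof}

In particular, every elementary embedding of $\cQ$ into itself is implemented by a unitary on each separable subalgebra, by the same argument. A definable well-ordering lets us dispense with the parameter $s$.

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{T.main.1}]
By Proposition~\ref{P.unique}, it suffices to prove $\varrho(a,b)=0$ whenever $a,b\in\cQ_1^k$ have the same type. Let $\prec$ be the well-ordering and fix $\e>0$. By Theorem~\ref{T.ZFC} there is a $\prec$-least $r$ with $\Psi(a,r)<\e$. Fix $\beta$ with $\Psi(a,r)<\beta<\e$, and let
\[
J(y,r')=\min\Bigl((\beta-\Psi(y,r'))_+,\ \inf_{r''\prec r'}(\Psi(y,r'')-\beta)_+\Bigr),
\]
where the empty infimum is $1$. Then $J$ is definable in the interpretation and $J(a,r)>0$. For each $y$, at most one $r'$ satisfies $J(y,r')>0$.

The numbers $\sup_{r'}J(y,r')$ and $\sup_{r'\ni n}J(y,r')$, for $n\in\bbN$, depend only on the type of $y$. The first shows that $J(b,r')>0$ for some $r'$, and the others show that $r'=r$. Hence $\Psi(b,r)<\e$, and by \eqref{Eq.rho}
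\[
\varrho(a,b)\le\Psi(a,r)+\Psi(b,r)<2\e.\qedhere
\]
\end{proof}

The assumption of Theorem~\ref{T.main}\eqref{T.main.1} is also compatible with the failure of $\CH$. For example, it follows from the Bounded Proper Forcing Axiom together with $\omega_1=\omega_1^L$ (\cite{CF}).

\section{An obstruction to homogeneity}\label{S.obstruction}

The obstruction in \cite[Theorem~2.1]{FaVi} comes from infinitely many disjoint connected sets that run off to infinity. Along each of them, an almost idempotent function cannot pass from $0$ to $1$. We build a noncommutative version, in which chains of overlapping expanders replace the connected sets. Let $O$ be the set of odd numbers, and write $S\subseteq^*T$ if $S\setminus T$ is finite.

\begin{proposition}\label{P.rays}
Let $A$ be prime, $\sigma$-unital and nonunital. There are orthogonal positive contractions $q_n\in A$, for $n\in O$, with strictly convergent sum, and quantifier-free types $\bt_T(x,y)$, for $T\subseteq O$, over one countable subset of $\cQ(A)$, with the following property. If $q_S=\sum_{n\in S}q_n$, then $\bt_T(x,\pi(q_S))$ is realized if and only if $S\subseteq^*T$.

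Moreover, each of these types is finitely satisfiable, so $\cQ(A)$ is not countably quantifier-free saturated.
\end{proposition}

\begin{proof}
By Chebyshev's estimates there is $C$ with $d_j<d_{2j}\le C^2d_j$ for all $j$. Fix $\gamma$ with $2(C+2)\gamma<1/4$, and $g_1,\dots,g_K$ as in \eqref{Eq.T}.

For a positive contraction $b$ let $A_b=\{z\in A\mid bz=zb=z\}$, a hereditary subalgebra. The spectrum of a strictly positive element of $A$ accumulates at $0$. Functional calculus therefore gives orthogonal positive contractions $b_{j,i}$, for $j\ge1$ and $i\le d_j$, with strictly convergent sum and with $A_{b_{j,i}}\ne0$. We choose contractions $s_{j,i}$ and positive contractions $h_j$ in $A$ such that
\[
b_{j,i}s_{j,i}=s_{j,i},\qquad s_{j,i}^*s_{j,i}h_j=h_j,\qquad h_jh_{2j}=h_{2j},\qquad A_{h_j}\neq0.
\]
To do so, note that if $B$ is a nonzero hereditary subalgebra, then primeness gives a nonzero $z\in A_{b_{j,i}}AB$. For a suitable $f$, the element $s=zf(z^*z)$ is a contraction with $0\ne A_{s^*s}\subseteq B$. Start with $B=A$ if $j$ is odd and with $B=A_{h_{j/2}}$ otherwise. Apply this observation for $i=1,\dots,d_j$, replacing $B$ by $A_{s^*s}$ each time, and choose $h_j$ in the last subalgebra.

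The maps $\phi_j\colon M_{d_j}\to A$ given by $\phi_j(w)=\sum w_{ii'}s_{j,i}h_js_{j,i'}^*$ are completely positive contractions with orthogonal ranges. Let $q_n=\phi_n(1)$, and define contractions in $\cM(A)$ by
\[
a_k=\sum_j\phi_j(\sigma_j(g_k)),\quad v=\sum_j\sum_{i\le d_j}s_{j,i}s_{2j,i}^*,\quad p_n=\sum_{m\ge0}\phi_{2^mn}(1),\quad p=\sum_j\phi_j(1).
\]
We use the same letters for their images in $\cQ(A)$. The type $\bt_T(x,y)$ consists of the conditions $\|x\|\le1$ and
\[
[x,a_k]=[x,v]=0,\qquad (x-x^2)p=0,\qquad xy=0,\qquad xp_n=p_n\ \ (n\in O\setminus T).
\]
If $S\subseteq^*T$, then $\bt_T(x,\pi(q_S))$ is realized by the sum of all $b_{2^mn,i}$ with $n\in O\setminus T$. Each finite part of $\bt_T$ is included in $\bt_{T'}$ for a cofinite $T'$, which gives finite satisfiability.

Now suppose that a contraction $x\in\cM(A)$ lifts a realization of $\bt_T(x,\pi(q_S))$. Let
\[
\Omega_j=d_j^{-1/2}\sum_i\delta_i\otimes s_{j,i},\qquad z_j=\Omega_j^*x\Omega_j,\qquad \alpha_j=\|x\Omega_jh_j\|.
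\]
We have $\Omega_j^*\Omega_jh_j=h_j$ and $p\Omega_j=\Omega_jh_j$, and $\|z\Omega_j\|\to0$ for every $z\in A$. By \eqref{Eq.T}, $T_j=\frac1K\sum_k\overline{\sigma_j(g_k)}\otimes a_k$ is within $\gamma$ of $\Omega_jh_j\Omega_j^*$. Since $\|[x,T_j]\Omega_j\|\to0$, we get
\begin{equation}\label{Eq.key}
\|x\Omega_jh_j-\Omega_jh_jz_j\|\le2\gamma+o(1).
\end{equation}
Multiply this by $x$ on the left and by $h_j$ on the right, and use $\|(x-x^2)\Omega_jh_j\|\to0$. As $\|z_jh_j\|\le\alpha_j$, we obtain
\[
\|x\Omega_jh_{2j}\|\le\|x\Omega_jh_j^2\|\le\alpha_j^2+2\gamma+o(1).
\]

Let $P\colon\bbC^{d_{2j}}\to\bbC^{d_j}$ be the projection onto the first $d_j$ coordinates. Then $(P\otimes v)\Omega_{2j}h_{2j}=(d_j/d_{2j})^{1/2}\Omega_jh_{2j}$. Apply $P\otimes v$ to \eqref{Eq.key} for $2j$. Since $[x,v]\in A$, this gives
\[
\|x\Omega_jh_{2j}-\Omega_jh_{2j}z_{2j}\|\le2C\gamma+o(1).
\]
Also $\|\Omega_jh_{2j}z_{2j}\|=\|h_{2j}z_{2j}\|=\|\Omega_{2j}h_{2j}z_{2j}\|$. One more use of \eqref{Eq.key} yields
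\[
\alpha_{2j}\le\alpha_j^2+2(C+2)\gamma+o(1).
\]
Hence, for all large $j$, $\alpha_j\le1/2$ implies $\alpha_{2j}\le1/2$.

Since $xq_S\in A$, all but finitely many $n\in S$ satisfy $\alpha_n\le1/2$. Therefore all but finitely many $n\in S$ satisfy $\alpha_{2^mn}\le1/2$ for all $m$. On the other hand, if $n\notin T$ then $(1-x)p_n\in A$, so $\alpha_{2^mn}\to1$ as $m\to\infty$. Thus $S\subseteq^*T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{T.main.2}]
Let $A$ be separable, prime and nonunital, and let $c$ list the parameters of the types in Proposition~\ref{P.rays}. It suffices to find an infinite $S\subseteq O$ such that $(c,\pi(q_S))$ and $(c,\pi(q_{O\setminus S}))$ have the same type. Indeed, $\bt_{O\setminus S}$ is realized over the second tuple and not over the first.

The unit ball of $\cM(A)$ is Polish in the strict topology, and the algebraic operations and the quotient seminorm are Borel. So for each formula $\varphi$ the function $S\mapsto\varphi(c,\pi(q_S))$ is projective. It is also invariant under finite changes of $S$. If projective sets have the Baire property, it is constant on a comeager set by the topological zero-one law. Intersect these sets over a countable dense family of formulas, and choose an infinite $S$ such that both $S$ and $O\setminus S$ belong to the intersection.

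In the Cohen model, $A$ and the lifts of all parameters are coded in an intermediate model $V_0$ over which the universe is again a Cohen extension. Let $S\subseteq O$ be one of the Cohen reals added over $V_0$. By homogeneity of the forcing, a true statement $\varphi(c,\pi(q_S))<t$ with $t$ rational is forced by a finite condition on $S$. By invariance under finite changes it is forced by the trivial condition. It therefore holds for the Cohen real $O\setminus S$ as well, and conversely.
\end{proof}

We end with two questions. The first asks how special the example in Theorem~\ref{T.main} is.

\begin{question}
Assume $V=L$. Is $\cO_2\otimes\cK$ the only separable, simple, nuclear, nonunital \cstar-algebra whose corona is countably homogeneous?
\end{question}

Our proof of Theorem~\ref{T.ZFC} does not apply to the Calkin algebra, since \S\ref{S.domination} uses Cuntz isometries in relative commutants. A positive answer to the following would imply that automorphisms of the Calkin algebra fix all weak extension classes of separable unital \cstar-algebras. That is a question of Higson, answered for nuclear algebras in \cite{Fa26}.

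\begin{question}
If the same types are realized over two countable tuples in the Calkin algebra, are the tuples unitarily equivalent?
\end{question}

\begin{thebibliography}{99}
\bibitem{Aj} M. Ajtai, \emph{Isomorphism and higher order equivalence}, Ann. Math. Logic 16 (1979), 181--203.
\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. 81 (1981), 89--96.
\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.
\bibitem{BYBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. 350 (2008), 315--427.
\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993), 549--595.
\bibitem{BO} N. P. Brown and N. Ozawa, \emph{\cstar-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
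\bibitem{CF} A. E. Caicedo and S.-D. Friedman, \emph{BPFA and projective well-orderings of the reals}, J. Symbolic Logic 76 (2011), 1126--1136.
\bibitem{Cu} J. Cuntz, \emph{$K$-theory for certain \cstar-algebras}, Ann. of Math. 113 (1981), 181--197.
\bibitem{FaBook} I. Farah, \emph{Combinatorial set theory of \cstar-algebras}, Springer, 2019.
\bibitem{Fa23} I. Farah, \emph{The Calkin algebra, Kazhdan's property (T), strongly self-absorbing \cstar-algebras}, Proc. London Math. Soc. 127 (2023).
\bibitem{Fa26} I. Farah, \emph{Automorphisms of the Calkin algebra preserve the Fredholm index}, arXiv:2612.19007.
\bibitem{FaHa} I. Farah and B. Hart, \emph{Countable saturation of corona algebras}, C. R. Math. Acad. Sci. Soc. R. Can. 35 (2013), 35--56.
\bibitem{FaHi} I. Farah and I. Hirshberg, \emph{The Calkin algebra is not countably homogeneous}, Proc. Amer. Math. Soc. 144 (2016), 5351--5357.
\bibitem{FaSh} I. Farah and S. Shelah, \emph{Rigidity of continuous quotients}, J. Inst. Math. Jussieu 15 (2016), 1--28.
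\bibitem{FaSz} I. Farah and G. Szab\'o, \emph{Coronas and strongly self-absorbing \cstar-algebras}, arXiv:2411.02274.
\bibitem{FaVi} I. Farah and A. Vignati, \emph{Obstructions to countable saturation in corona algebras}, arXiv:2203.09351.
\bibitem{Ga} J. Gabe, \emph{A new proof of Kirchberg's $\cO_2$-stable classification}, J. Reine Angew. Math. 761 (2020), 247--289.
\bibitem{GH} W. T. Gowers and O. Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. 208 (2017), 1784--1817.
\bibitem{Ha} M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76 (2007), 032315.
\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact \cstar-algebras in the Cuntz algebra $\cO_2$}, J. Reine Angew. Math. 525 (2000), 17--53.
\bibitem{MT} V. Manuilov and K. Thomsen, \emph{$E$-theory is a special case of $KK$-theory}, Proc. London Math. Soc. 88 (2004), 455--478.
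\bibitem{Pa} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.
\bibitem{Ro} M. R\o rdam, \emph{Ideals in the multiplier algebra of a stable \cstar-algebra}, J. Operator Theory 25 (1991), 283--298.
\bibitem{St} J. G. Stampfli, \emph{The norm of a derivation}, Pacific J. Math. 33 (1970), 737--747.
\bibitem{Ve} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.
\bibitem{Wa} S. Wassermann, \emph{\cstar-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991), 423--431.
\end{thebibliography}
\end{document}
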